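\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{conditions}{Conditions}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathrm e}
\newcommand{\LL}{\mathcal L}
\newcommand{\av}[1]{\operatorname{av}\left[#1\right]}

\begin{document}

\title[Contraction by rapidly increasing functions of mean curvature]{Contracting convex hypersurfaces by rapidly increasing functions of mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact convex hypersurfaces whose inward speed is a function of the mean curvature growing faster than every power. The model case is the speed $\E^H-1$, which describes evaporation under the Gibbs--Thomson law. Earlier round point theorems for superlinear functions of mean curvature need pinching or symmetry of the initial hypersurface, or restrict the dimension and the growth. Under mild regularity conditions on the speed, we prove that in every dimension every smooth, uniformly convex hypersurface contracts to a round point. Its deviation from a sphere decays faster than every power of its radius. The proof combines a local lower bound for the smallest principal curvature with a decay estimate for the isoperimetric ratio.
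\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns convex hypersurfaces in Euclidean space moving inwards with a speed which is an increasing function of the mean curvature $H$. When the speed is $H$ itself, Huisken \cite{Hu} proved that every smooth, uniformly convex hypersurface contracts to a point and becomes spherical after rescaling. Andrews \cite{A1} extended this to a large class of speeds homogeneous of degree one in the principal curvatures.

Much less is known when the speed grows faster. For $H^\alpha$ with $\alpha>1$, Schulze proved contraction to a point \cite{S1}, and showed that the limit is round if the initial principal curvatures are sufficiently pinched \cite{S2}. With Schn\"urer he removed the pinching for surfaces when $\alpha\le5$. Andrews and McCoy \cite{AM} treated pinched hypersurfaces for general homogeneous speeds. The pinching in these results becomes more restrictive as the degree increases, and Franzen \cite{Fr} showed that monotone quantities of the kind used for surfaces cease to exist for large powers. Without pinching, round limits are known in all dimensions for powers of the Gauss curvature above the affine exponent \cite{AGN,BCD}, and, by recent work of Luo, Wei, Zhang and Zhou \cite{LWZZ}, for the elementary symmetric functions of the curvatures. Both proofs rest on an entropy adapted to the particular speed.

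Speeds without homogeneity have been studied by Smoczyk \cite{Sm}, by Alessandroni and Sinestrari \cite{AS}, and by Guan, Huang and Liu \cite{GHL}, who proved contraction to points for a wide class. McCoy \cite{Mc} and Espin \cite{Es} obtained round limits for some such speeds, again from pinched initial data. A basic example comes from Mullins' derivation of mean curvature flow as a model of evaporation \cite{Mu}. By the Gibbs--Thomson law the excess vapour pressure over a curved surface is proportional to $\E^H-1$ in suitable units, and mean curvature flow is the linearization at $H=0$. That approximation breaks down as a particle vanishes, so Huisken's theorem says nothing about its final shape.

Here we solve the round point problem, in all dimensions and without pinching, for a class of speeds of superpolynomial growth which includes $\E^H-1$ (Theorem \ref{thm:main}). To our knowledge no such result was known for any of these speeds in dimension two or more. The growth may exceed that of powers by an arbitrarily small amount, but the fixed powers $H^\alpha$ are not treated.

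Sections \ref{sec:not} and \ref{sec:prop} contain our assumptions, the statement of the theorem, and the basic properties of solutions. In section \ref{sec:speed} we bound the speed in terms of the eccentricity. In section \ref{sec:ecc} we show that the eccentricity is at most a fixed power of the effective degree of the speed. The reason is that the middle of a much longer body would hardly move, and so would enclose a ball too large to vanish in the time remaining. Section \ref{sec:iso} uses this bound to prove that the isoperimetric ratio converges to that of the sphere. The isoperimetric ratio was used in this way for curves by Gage \cite{Ga}, and for volume-preserving flows by Sinestrari \cite{Si} and Bertini and Sinestrari \cite{BS}. In those settings it is monotone from the start, whereas we obtain monotonicity only near the final time. In the last section we deduce convergence of the curvatures and of their derivatives.

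\section{Notation and preliminary results}\label{sec:not}

Let $n\geq2$ and $N=n+1$. We consider embeddings $X:M^n\times[0,T)\to\RR^{N}$ satisfying
\begin{equation}\label{eq:flow}
\frac{\partial X}{\partial t}=-S\nu,\qquad S=\Phi(F),\qquad F=\frac Hn,
\end{equation}
where $\nu$ is the outer unit normal. The image $M_t$ bounds a compact convex body $\Omega_t$ with inradius $r_-$. We write $A=(h_{ij})$ for the second fundamental form and $\kappa_1\le\dots\le\kappa_n$ for the principal curvatures. The \emph{degree} of $\Phi$ is the function
$$\alpha(x)=\frac{x\Phi'(x)}{\Phi(x)}.$$

\begin{conditions}\label{cond}
The function $\Phi:(0,\infty)\to(0,\infty)$ is smooth, and
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{c1} $\Phi'>0$ and $\Phi''\ge0$;
\item\label{c2} $\alpha$ is non-decreasing and unbounded;
\item\label{c3} $x^{-m}\alpha(x)$ is non-increasing for some $m>0$.
\end{enumerate}
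\end{conditions}

One further condition is used only to estimate derivatives of curvature:
\begin{enumerate}[label=(\roman*),ref=(\roman*),start=4]
\item\label{c4} For each $j$ there is $C_j$ such that $x^j|\Phi^{(j)}(x)|\le C_j\alpha(x)^j\Phi(x)$ for $x\geq1$.
\end{enumerate}

\begin{remark}
Condition \ref{c2} implies that $\Phi$ grows faster than every power, and \ref{c3} that it grows no faster than $\exp(Cx^m)$. All four conditions hold for $\E^x-1$, $\sinh x$ and $\exp(x^m)$ with $m\geq 1$, and they are unaffected by rescaling $x$. For slower growth, take any smooth $\alpha\geq1$ satisfying \ref{c2} and \ref{c3}. Then $\Phi(x)=\exp\int_1^x\alpha(\xi)\xi^{-1}d\xi$ satisfies Conditions \ref{cond}.
\end{remark}

We will often use the following consequences of \ref{c2} and \ref{c3}, valid for $x>0$ and $\lambda\ge1$:
\begin{equation}\label{eq:growth}
\lambda^{\alpha(x)}\le\frac{\Phi(\lambda x)}{\Phi(x)}\le\lambda^{\alpha(\lambda x)},\qquad
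\alpha(x)\le\alpha(\lambda x)\le\lambda^m\alpha(x).
\end{equation}

The support function of $\Omega_t$ is $s(z,t)=\max_{x\in\Omega_t}\langle x,z\rangle$, for $z\in\Sn$. If $\bar g$ and $\bar\nabla$ are the metric and connection of $\Sn$, the eigenvalues of $\rr=\bar\nabla^2s+s\bar g$ are the principal radii $1/\kappa_i$. The flow is equivalent to $\partial_ts=-S$, with $F=\frac1n\operatorname{tr}\rr^{-1}$.

Given $T$, let $\rho(t)$ be the radius of the sphere which moves by \eqref{eq:flow} and vanishes at time $T$, so that
$$T-t=\int_0^{\rho(t)}\frac{d\xi}{\Phi(1/\xi)}.$$
We write $O(\rho^\infty)$ for a quantity which is $O(\rho^q)$ as $t\to T$ for every $q>0$.

\begin{theorem}\label{thm:main}
Suppose $\Phi$ satisfies Conditions \ref{cond}, and let $M_0\subset\RR^{n+1}$ be a smooth, compact, uniformly convex hypersurface. Then the solution of \eqref{eq:flow} is smooth and uniformly convex on a finite maximal interval $[0,T)$, and contracts to a point. With this point as origin,
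$$\left\|\frac{s(\cdot,t)}{\rho(t)}-1\right\|_{C^2(\Sn)}=O(\rho^\infty).$$
In particular $\rho\kappa_i\to1$ uniformly for each $i$. If \ref{c4} also holds, the same estimate is true in $C^k(\Sn)$ for every $k$.
\end{theorem}

For $\Phi(x)=\E^{nx}-1$ we have $\rho\,|\log(T-t)|\to n$, which gives the following.

\begin{corollary}
Under the flow with speed $\E^H-1$, every smooth, compact, uniformly convex hypersurface contracts to a point $x_*$ at a finite time $T$, and $\frac1n|\log(T-t)|\,(M_t-x_*)$ converges smoothly to the unit sphere.
\end{corollary}

We will need several facts about a smooth, uniformly convex body $\Omega$ with boundary $M$. Here $B$ is the unit ball. The first four are classical (see \cite{Sch}), and the last is due to Fuglede \cite[Theorem 1.2]{Fu}.
\begin{enumerate}[label=(G\arabic*),ref=(G\arabic*)]
\item\label{G1} If all principal radii exceed $r$, then $s-r$ is the support function of a uniformly convex body $\Omega'$, and $\Omega=\Omega'+rB$. Hence each point of $\Omega$ lies in a ball of radius $r$ contained in $\Omega$.
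\item\label{G2} (John) $\Omega$ contains an ellipsoid whose dilate by the factor $N$ about its centre contains $\Omega$.
\item\label{G3} For any $x_0$ we have $\int_M\langle X-x_0,\nu\rangle=N|\Omega|$ and $\int_MF\langle X-x_0,\nu\rangle=|M|$. In particular $\int_M\nu=\int_MF\nu=0$. The ratio $R=N|\Omega|/|M|$ satisfies $r_-\le R\le Nr_-$.
\item\label{G4} The mixed volumes $V_j=V(\Omega[N-j],B[j])$ satisfy $V_0=|\Omega|$, $NV_1=|M|$, $NV_2=\int_MF$ and $V_N=|B|$. For convex bodies $K_1,K_2$ and any $(N-2)$-tuple $\mathcal C$ of convex bodies, the Alexandrov--Fenchel inequality states that $V(K_1,K_2,\mathcal C)^2\ge V(K_1,K_1,\mathcal C)\,V(K_2,K_2,\mathcal C)$.
\item\label{G5} Let $I=V_1^N/(V_0^nV_N)\geq1$ be the isoperimetric ratio. Suppose that $|\Omega|=|B|$, that the centroid of $\Omega$ is the origin, and that $M=\{(1+u(z))z:z\in\Sn\}$ with $\|u\|_{C^1}\le\ep(n)$. Then $\|u\|_{H^1(\Sn)}^2\le C(n)(I-1)$.
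\end{enumerate}

\section{Properties of solutions}\label{sec:prop}

Write $\dot S=\Phi'(F)/n$ and $\LL=\dot S\Delta$, and note that $\dot SH=\alpha(F)S$. Although $\kappa_1$ need not be smooth, at any given point it is touched from above by the smooth function $A(e,e)/g(e,e)$. Here $e$ is an eigenvector for $\kappa_1$, extended by radial parallel transport and held constant in time. Differential inequalities for $\kappa_1$ refer to this function at the point of contact, which suffices for the maximum principle.

\begin{lemma}\label{lem:evol}
Under \eqref{eq:flow}, for any fixed point $y$ and with $s_y=\langle X-y,\nu\rangle$,
\begin{align*}
(\partial_t-\LL)S&=\dot S|A|^2S,\\
(\partial_t-\LL)\kappa_1&\ge\dot S|A|^2\kappa_1-(\alpha(F)-1)S\kappa_1^2,\\
(\partial_t-\LL)s_y&=\dot S|A|^2s_y-(\alpha(F)+1)S,\\
(\partial_t-\LL)|X-y|^2&=2(\alpha(F)-1)Ss_y-2n\dot S.
\end{align*}
\end{lemma}

\begin{proof}
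We have $\partial_t\nu=\nabla S$ and $\partial_th_i^j=\nabla_i\nabla^jS+Sh_i^kh_k^j$. The trace of the latter gives the first equation. Simons' identity gives
$$(\partial_t-\LL)h_i^j=\Phi''(F)\nabla_iF\nabla^jF+\dot S|A|^2h_i^j-(\alpha(F)-1)Sh_i^kh_k^j,$$
and the inequality for $\kappa_1$ follows since $\Phi''\geq0$. The last two equations follow from $\Delta s_y=H+\langle X-y,\nabla H\rangle-|A|^2s_y$ and $\Delta X=-H\nu$.
\end{proof}

Contraction to a point follows by the method of Tso \cite{T}, in the form given for homogeneous speeds in \cite[Section 6]{AMZ} (see also \cite{GHL}).

\begin{proposition}\label{prop:point}
The solution is smooth and uniformly convex on a finite maximal interval $[0,T)$, and $\Omega_t$ contracts to a point as $t\to T$.
\end{proposition}

\begin{proof}
The equation is parabolic, and comparison with an enclosing sphere shows that $T<\infty$. Since $\dot S|A|^2\ge\alpha(F)S\kappa_1$, the minimum of $\kappa_1$ does not decrease. Suppose that a ball of radius $2\delta$ about some point $y$ stays inside $\Omega_t$ for all $t<T$. Since $\dot S|A|^2\geq\alpha(F)SF$, at a spatial maximum of $W=S/(s_y-\delta)$ we have
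$$\partial_tW\le W^2\big(1+\alpha(F)-\delta\alpha(F)F\big).$$
This is negative when $W$ is large, so $S$ is bounded, and the principal curvatures stay between positive constants. The equation $\partial_ts=-S$ is then uniformly parabolic. It is concave in $\rr$, because $\operatorname{tr}\rr^{-1}$ is convex and $\Phi$ is convex and increasing. The estimates of Krylov and Schauder \cite{Li} allow the solution to be continued past $T$, a contradiction. Hence $r_-\to0$. As the principal radii are bounded above, the diameter also tends to zero.
\end{proof}

Next we derive a Harnack inequality by the argument of Andrews \cite{AH}. We will use it to pass between displacement and speed, as in \cite[Sections 8 and 9]{AMZ}.

\begin{lemma}\label{lem:harnack}
For $z\in\Sn$ and $0<t_1<t_2<T$,
\begin{equation}\label{eq:harnack}
\frac{t_1}{t_2}S(z,t_1)\le\frac{s(z,t_1)-s(z,t_2)}{t_2-t_1}\le\frac{t_2}{t_1}S(z,t_2).
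\end{equation}
\end{lemma}

\begin{proof}
The harmonic mean $1/F$ of the principal radii is concave in $\rr$, so $\log F$ is convex in $\rr$. By \ref{c2}, $\log S$ is an increasing convex function of $\log F$. Thus $\log S=\Psi(\rr)$, where $\Psi$ is convex and $\dot\Psi$ is negative definite. At fixed $z$ put $P=\partial_t\log S=\dot\Psi^{ij}\partial_t\rr_{ij}$. Since $\partial_t\rr=-(\bar\nabla^2S+S\bar g)$ and $\partial_tS=PS$, we find
$$\partial_tP\ge-S\dot\Psi^{ij}\bar\nabla_i\bar\nabla_jP-2\dot\Psi^{ij}\bar\nabla_iS\bar\nabla_jP+P^2.$$
The maximum principle gives $P\ge-1/t$. So $tS(z,t)$ is non-decreasing, and integration gives \eqref{eq:harnack}.
\end{proof}

\section{Upper bounds on the speed}\label{sec:speed}

From now on the final point is the origin. We measure the solution against the sphere of radius $\rho(t)$, and define
$$v=\Phi(1/\rho),\qquad a=\alpha(1/\rho),\qquad L=\frac1\rho\max_{M_t}|X|.$$
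Thus $v$ is the speed of that sphere, $a$ is the effective degree, and $L$ measures eccentricity. The function $a$ is non-decreasing, tends to infinity, and is $O(\rho^{-m})$. We have
\begin{equation}\label{eq:ode}
\rho'=-v,\qquad v'=\frac{av^2}\rho,\qquad(\rho v)'=(a-1)v^2.
\end{equation}
By comparison with spheres, every ball inside $\Omega_t$ has radius at most $\rho(t)$, and every ball containing $\Omega_t$ has radius at least $\rho(t)$. In particular $r_-\le\rho$ and $L\ge1$.

\begin{lemma}\label{lem:speed}
For all $t$ sufficiently close to $T$, if $x\in M_t$ and $y\in\Omega_{t'}$ with $\rho(t')\le\rho(t)/2$, then
\begin{equation}\label{eq:localspeed}
S(x,t)\le12av\,\frac{|x-y|}\rho,
\end{equation}
where $a$, $v$ and $\rho$ are evaluated at $t$. Consequently, everywhere on $M_t$,
\begin{equation}\label{eq:globalspeed}
S\le12aLv,\qquad\rho F\le(12aL)^{1/a},\qquad\alpha(F)\le a(12aL)^{m/a}.
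\end{equation}
\end{lemma}

\begin{proof}
Define $t^+$ by $\rho(t^+)=\E^{-1/a}\rho$. When $a$ is large we have $t^+<t'$, and \eqref{eq:growth} gives $v(t^+)\le v\exp(\E^{m/a})\le3v$. Since $\rho-\rho(t^+)\geq\rho/(2a)$, it follows that $t^+-t\ge\rho/(6av)$. If $z$ is the normal at $x$, then $s(z,t)-s(z,t^+)\le|x-y|$, because $y\in\Omega_{t^+}$. For $t\geq T/2$, \eqref{eq:harnack} now gives \eqref{eq:localspeed}. Taking $y=0$ and using \eqref{eq:growth} gives \eqref{eq:globalspeed}.
\end{proof}

We also need to compare the speed with the smallest principal curvature. Products of the speed with radii of curvature appear in the classification of self-similar solutions in \cite{BCD}, and in the entropy of \cite{LWZZ}.

\begin{lemma}\label{lem:Z}
The function $Z(t)=\max_{M_t}S/\kappa_1$ is locally Lipschitz, and for almost every $t$
\begin{equation}\label{eq:Z}
Z'\le\max_{M_t}\,(\alpha(F)-1)S^2.
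\end{equation}
There is $T_0<T$ such that, for all $t$ sufficiently close to $T$,
\begin{equation}\label{eq:Zrough}
Z(t)\le300\,a^3\rho v\,\sup_{[T_0,t]}L^3.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:evol},
$$(\partial_t-\LL)\log\frac S{\kappa_1}\le(\alpha(F)-1)S\kappa_1+\dot S\left(|\nabla\log S|^2-|\nabla\log\kappa_1|^2\right).$$
The gradient terms cancel at a spatial maximum, which proves \eqref{eq:Z}. Choose $T_0$ so that on $[T_0,T)$ Lemma \ref{lem:speed} applies, $a\ge\max\{2,m\}$, and $(12a)^{m/a}\le2$. Then \eqref{eq:globalspeed} and \eqref{eq:ode} give $Z'\le288a^3L^3v^2\le288a^3L^3(\rho v)'$. We integrate, and absorb $Z(T_0)$ using $\rho v\to\infty$.
\end{proof}

\section{Bounds on eccentricity}\label{sec:ecc}

In this section we prove that the eccentricity is at most polynomial in the effective degree.

\begin{theorem}\label{thm:ecc}
Let $p=42N$. Then $L\le Ca^p$ on $[T_0,T)$ for some constant $C$.
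\end{theorem}

By \eqref{eq:globalspeed} this has the following consequence.

\begin{corollary}\label{cor:F}
For $t$ sufficiently close to $T$ we have $\rho F\le2$ on $M_t$.
\end{corollary}

\begin{remark}
For $\E^H-1$ we have $a\ge n/\rho$, so the theorem holds simply because $M_t$ is bounded. The argument below is needed when $\alpha$ grows slowly.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:ecc}]
Suppose that $L/a^p$ is unbounded. Then there is a sequence of times $t_*\to T$ at which $L/a^p$ is at least $1$ and attains its maximum over $[T_0,t_*]$. Write $L(t_*)=\Lambda^p$ and $\rho_*=\rho(t_*)$. Since $a$ is non-decreasing, $\Lambda\to\infty$ and
$$a\le\Lambda,\qquad L\le\Lambda^p\qquad\text{on }[T_0,t_*].$$
We only use times at which $\rho_*\le\rho\le\Lambda^{p/2}\rho_*$. As $\Lambda^p\rho_*$ is bounded, these times all approach $T$ along the sequence. We may therefore assume that $\Lambda$, and the values of $a$ at these times, are as large as we please in terms of $n$ and $m$. Then \eqref{eq:globalspeed} gives
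\begin{equation}\label{eq:rough}
\rho H\le\Lambda^{1/2},\qquad\alpha(F)\le\Lambda^2
\end{equation}
at all these times.

\emph{Step 1: Separating long and short directions.}
For $1\le i\le N$, let $b_i(t)$ be the least $b$ such that $\Omega_t$ lies within distance $b$ of an affine subspace of dimension $i-1$. This is non-increasing in $i$ and in $t$. If $\lambda_1\ge\dots\ge\lambda_N$ are the semi-axes of the ellipsoid in \ref{G2}, then $b_i\le N\lambda_i$ and $\lambda_N\le r_-\le N\lambda_N$. In particular $b_N\le N\rho$. Also $L\rho/2\le b_1\le L\rho$.

For integers $0\le j\le p/2$, let $\beta_i(j)$ be the positive part of $\log_\Lambda(b_i/\rho_*)$ at the time when $\rho=\Lambda^j\rho_*$. It is non-decreasing in $j$, and
$$0\le\beta_i(j)\le\tfrac32p,\qquad\beta_1(j)\ge p-1,\qquad\beta_N(j)\le\tfrac12p+1.$$
Divide $[0,p/2]$ into $p/6$ intervals of length $3$. On one of them, say $[j,j+3]$, the sum $\sum_i\beta_i$ increases by at most $9N$. Remove the $N$ intervals $[\beta_i(j),\beta_i(j+3)]$ from $(p/2+1,p-1)$. What remains has at most $N+1$ components, and total length at least $12N-2\geq8(N+1)$. It therefore contains an interval $(\theta,\theta+8)$. Hence for some $k\in\{1,\dots,n\}$ we have $\beta_k(j)\ge\theta+8$ and $\beta_{k+1}(j+3)\le\theta$.

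Put $\varrho=\Lambda^j\rho_*$, $b=\Lambda^\theta\rho_*$ and $\ell=\Lambda^7b$, and define $t_0<t_1<t_2<t_3$ by $\rho(t_i)=\Lambda^{3-i}\varrho$. Note that $b\ge\rho(t_0)$. The body $\Omega_{t_0}$ lies within distance $b$ of a $k$-dimensional affine subspace $\Pi$. Let $\mathcal E\subset\Omega_{t_3}$ be the ellipsoid in \ref{G2}, with centre $y$ and semi-axes $\lambda_i$. Since $\lambda_k\ge\Lambda^8b/N$, it contains a $k$-dimensional disc $\mathcal D$ of radius $2\ell$ centred at $y$.

Because $\mathcal D$ lies within distance $b$ of $\Pi$, orthogonal projection to $\Pi$ shortens vectors parallel to $\mathcal D$ by at most a factor of two. So every $x\in\Omega_{t_0}$ with $|x-y|\le\ell$ has the same projection as some point of $\mathcal D$, and is within distance $2b$ of that point. By \eqref{eq:localspeed} and \eqref{eq:rough}, for $t\in[t_0,t_2]$ and at points of $M_t$ with $|X-y|\le\ell$,
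\begin{equation}\label{eq:middle}
S\le24\Lambda\frac{bv}\rho\le24\frac{bv}\varrho,\qquad
\dot S|A|^2\le\alpha(F)SH\le\Lambda^4\frac{bv}{\rho^2},\qquad
\dot S\le\Lambda^4bv.
\end{equation}
For the last inequality we used the convexity of $\Phi$, which gives $\dot S\le\Phi'(\max\{F,1/\rho\})\le\Lambda^2\rho\max\{S,v\}$.

\emph{Step 2: A local lower bound for $\kappa_1$.}
For $t\in[t_0,t_2]$ define on $M_t$
$$G=(1+\ep)\log\frac Sv-\log(\rho\kappa_1)-\psi,\qquad
\psi=\Lambda\frac{|X-y|^2}{\ell^2},\qquad\ep=\frac\varrho{\Lambda^4b},$$
and let $G_0=\log(\Lambda^3b^2/\varrho^2)>0$. By \eqref{eq:globalspeed} and \eqref{eq:Zrough},
\begin{equation}\label{eq:Ginit}
G\le(4p+5)\log\Lambda-\psi.
\end{equation}
In particular $G<0$ where $|X-y|\ge\ell$. Thus \eqref{eq:middle} holds at any spatial maximum of $G$ where $G\ge G_0$. At such a point $(1+\ep)\nabla\log S=\nabla\log\kappa_1+\nabla\psi$, and so
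$$(1+\ep)|\nabla\log S|^2-|\nabla\log\kappa_1|^2\le\frac{|\nabla\psi|^2}\ep\le\frac{4\Lambda^2}{\ep\ell^2}.$$
Using Lemma \ref{lem:evol}, \eqref{eq:ode} and $0\le s_y\le\ell$, we obtain
$$\partial_tG\le-(a-1)\frac v\rho+\ep\dot S|A|^2+\frac{4\Lambda^2\dot S}{\ep\ell^2}+\frac{2n\Lambda\dot S}{\ell^2}+\frac{2\Lambda S}\ell+\Lambda^2S\kappa_1.$$
Recall that $\Lambda\varrho\le\rho\le\Lambda^3\varrho$. By \eqref{eq:middle}, the second, third, fourth and fifth terms are at most $v/\rho$ times $\Lambda^{-1}$, $4\Lambda^{-1}$, $2n\Lambda^{-9}$ and $48\Lambda^{-5}$ respectively. For the last term, note that $(S/v)^\ep\le\exp(\ep S/v)\le2$, so
$$\Lambda^2S\kappa_1\le\frac v\rho\,\Lambda^2\Big(\frac Sv\Big)^{2+\ep}\E^{-G_0}\le\frac{2\cdot24^2}\Lambda\,\frac v\rho.$$
It follows that, for almost every time at which $\max G\ge G_0$,
$$\frac d{dt}\max G\le-(a-2)\frac v\rho\le(4p+5)\frac d{dt}\log\rho.$$
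Since $\log\rho$ decreases by $\log\Lambda$ on $[t_0,t_1]$, \eqref{eq:Ginit} shows that $G\le G_0$ throughout $[t_1,t_2]$. We have $\psi\le1$ where $|X-y|\le\Lambda^6b$, and $\rho\le\Lambda^2\varrho$ on $[t_1,t_2]$. Therefore
\begin{equation}\label{eq:localZ}
\Big(\frac Sv\Big)^{1+\ep}\le\frac{3\Lambda^5b^2}\varrho\,\kappa_1\qquad\text{for }t\in[t_1,t_2],\quad|X-y|\le\Lambda^6b.
\end{equation}

\emph{Step 3: An inner barrier.}
By \eqref{eq:rough} and \ref{G1}, the point $y$ lies in a ball $\mathcal B\subset\Omega_{t_1}$ of radius $\Lambda^{3/2}\varrho$. Fix $x_1\in\mathcal B$, so that $|x_1-y|\le b$, and let $e$ be a unit vector parallel to $\mathcal D$. For $t\in[t_1,t_2]$ consider the parabolic arc
$$\gamma(\xi,t)=y+\xi e+\chi(\xi,t)(x_1-y),\qquad
\chi(\xi,t)=\frac14+\frac{\rho(t)}{4\Lambda^2\varrho}-\frac{\xi^2}{\Lambda^{10}b^2},$$
defined where $\chi\ge0$. On it we have $\chi\le\frac12$, $|\xi|\le\Lambda^5b$, $|\gamma-y|\le\Lambda^6b$ and $|\partial_\xi\gamma|\ge\frac12$. At time $t_1$ the arc lies in the interior of $\Omega_{t_1}$, since
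$$\gamma=\chi x_1+(1-\chi)\Big(y+\frac\xi{1-\chi}e\Big)$$
and the point in parentheses is interior to $\mathcal E$.

Suppose that the arc first meets $M_t$ at a time $t\le t_2$. Let $\nu$ be the normal at a point of contact, and put $d=\langle x_1-y,\nu\rangle$. The ball of radius $\lambda_N/2$ about $y+\xi e$ lies in $\mathcal E\subset\Omega_t$, so $\chi d\ge\lambda_N/2$. By \eqref{eq:rough} and \ref{G1} at time $t_3$ we have $N\lambda_N\ge\Lambda^{-1/2}\varrho$. Hence $\chi>0$ and $d\ge\varrho/\Lambda$. The conditions for first contact are
$$S+\langle\partial_t\gamma,\nu\rangle\ge0,\qquad A(\partial_\xi\gamma,\partial_\xi\gamma)+\langle\partial_\xi^2\gamma,\nu\rangle\le0,$$
and they give
$$\frac Sv\ge\frac d{4\Lambda^2\varrho}\ge\Lambda^{-4},\qquad\kappa_1\le\frac{8d}{\Lambda^{10}b^2}.$$
As $\ep\le\Lambda^{-4}$, the first inequality implies $(S/v)^\ep\ge\frac12$. Substituting in \eqref{eq:localZ}, we find $d/(8\Lambda^2\varrho)\le24d/(\Lambda^5\varrho)$, which is false for large $\Lambda$.

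So the arc stays inside the hypersurface. Taking $\xi=0$ and using convexity, we get $y+\frac14(x_1-y)\in\Omega_{t_2}$ for every $x_1\in\mathcal B$. Thus $\Omega_{t_2}$ contains a ball of radius $\frac14\Lambda^{3/2}\varrho>\rho(t_2)$. This contradicts $r_-\le\rho$.
\end{proof}

\section{Decay of the isoperimetric ratio}\label{sec:iso}

In this section we show that $\Omega_t$ becomes round in Hausdorff distance. We write $\av{\,\cdot\,}$ for the average with respect to surface area. With $R$ and $I$ as in \ref{G3} and \ref{G5}, define
$$D=1-R\av F=1-\frac{V_0V_2}{V_1^2},$$
so that $0\le D\le1$ by \ref{G4}. For general convex bodies $D$ can vanish although $I>1$. An upper curvature bound rules this out.

\begin{lemma}\label{lem:AF}
If all principal radii of $\Omega$ exceed $\delta R$, where $0<\delta\le\frac12$, then $1-I^{-1}\le C(n,\delta)D$.
\end{lemma}

\begin{proof}
Scale so that $R=1$, and put $w_j=V_j/V_0$. Then $w_0=w_1=1$, $w_2=1-D$ and $w_N=1/I$. Write $\Omega=\Omega'+\delta B$ as in \ref{G1}. The numbers
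$$w_j'=w_j-\delta w_{j+1}=\frac{V(\Omega',\Omega[n-j],B[j])}{V_0},\qquad0\le j\le n,$$
are positive, and form a log-concave sequence by \ref{G4}. Since $w_0'=1-\delta$ and $w_1'/w_0'\le1+D$, we have $w_j'\le(1-\delta)(1+D)^j\le1-\delta+2^nD$. That is,
$$\delta(1-w_{j+1})\le1-w_j+2^nD,$$
and the result follows by induction on $j$.
\end{proof}

\begin{theorem}\label{thm:iso}
The isoperimetric ratio of $\Omega_t$ is non-increasing for $t$ close to $T$, and $I-1=O(\rho^\infty)$. If $c(t)$ is the centroid of $\Omega_t$, then uniformly in $z$
\begin{equation}\label{eq:haus}
s(z,t)=\rho(t)+\langle c(t),z\rangle+O(\rho^\infty).
\end{equation}
\end{theorem}

\begin{proof}
We work at times when Corollary \ref{cor:F} holds. The principal radii then exceed $\rho/(2n)$, and \ref{G1} and \ref{G3} give $\rho/(2n)\le R\le N\rho$. Hence $RF\le2N$, and Lemma \ref{lem:AF} applies with $\delta=1/(2nN)$.

Use the time variable $\tau=-\log|\Omega_t|$, which increases to infinity. Since $\frac d{dt}|\Omega_t|=-\int S$ and $\frac d{dt}|M_t|=-n\int FS$,
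\begin{equation}\label{eq:dI}
\frac{d}{d\tau}\log I=-n(Q-1),\qquad\text{where}\quad Q=\frac{\av{RFS}}{\av S}\in(0,2N].
\end{equation}
For a point $x_0\in\Omega_t$ to be chosen, set
$$f=RF-Q,\qquad\omega=\frac S{\Phi(Q/R)},\qquad\sigma=\frac{\langle X-x_0,\nu\rangle}R.$$
Then $\omega-1$ has the sign of $f$. The definitions and \ref{G3} give
\begin{equation}\label{eq:ids}
\av\sigma=1,\qquad\av{f\omega}=0,\qquad\av{f\sigma}=1-Q,\qquad\av f=1-Q-D.
\end{equation}

We first show that $I\to1$. Let $x_0$ be the centre of an inball, so that $1/N\le\sigma\le4nL$. Fix $\eta\in(0,1)$. Where $f>\eta$, \eqref{eq:growth} gives
$$\omega\ge\frac{\Phi((Q+\eta)/R)}{\Phi((Q+\eta/2)/R)}\ge\Big(1+\frac\eta{5N}\Big)^{\alpha(\eta/(2N\rho))}\ge\E^{c_\eta a},$$
with $c_\eta>0$ independent of $t$. Let $f_\pm\geq0$ be the positive and negative parts of $f$. By \eqref{eq:ids}, $\av{f_+\omega}=\av{f_-\omega}\le Q\le2N$. Therefore
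$$\av{f_+\sigma}\le\eta+8nNL\,\E^{-c_\eta a}.$$
The last term tends to zero by Theorem \ref{thm:ecc}. As $\eta$ is arbitrary, $\av{f_+\sigma}\to0$, and so
$$Q-1=\av{f_-\sigma}-\av{f_+\sigma}\ge-\frac1N\av f-o(1)=\frac{Q-1+D}N-o(1).$$
Thus $n(Q-1)\ge D-o(1)$. By \eqref{eq:dI} and Lemma \ref{lem:AF},
$$\frac d{d\tau}\log I\le-\frac{1-I^{-1}}C+o(1),$$
which implies $I\to1$.

We now improve this to a rate. Take $x_0=c(t)$, and define $R_0$ by $|\Omega_t|=R_0^N|B|$, so that $R_0=I^{1/N}R$. Write $M_t$ as the radial graph of $R_0(1+u)$ about $x_0$. Convex bodies of fixed volume and bounded area have bounded diameter. By the Blaschke selection theorem and the equality case of the isoperimetric inequality, $I\to1$ therefore implies $u\to0$ uniformly. By convexity $u\to0$ in $C^1$. We have
$$\left|\frac{\langle X-x_0,\nu\rangle}{R_0}-1\right|=\left|\frac{(1+u)^2}{\sqrt{(1+u)^2+|\bar\nabla u|^2}}-1\right|\le C\big(|u|+|\bar\nabla u|\big).$$
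Hence $\|\sigma-1\|_\infty\to0$. Since $\av\sigma=1$, we obtain from \ref{G5} and Lemma \ref{lem:AF}
\begin{equation}\label{eq:var}
\av{(\sigma-1)^2}\le\av{(\sigma-R_0/R)^2}\le C(I-1)\le CD.
\end{equation}

For late times $\frac12\le Q\le2N$. By \eqref{eq:growth}, $\alpha(x)\ge(4N)^{-m}a$ for $x\ge Q/(2R)$. It follows that $|\omega-1|\ge a|f|/C$ where $|f|\le1/a$. By monotonicity of $\Phi$, $|\omega-1|\geq1/C$ elsewhere. So \eqref{eq:ids} gives
$$J:=Q-1+D=\av{f(\omega-1)}\ge\frac1C\av{\min\{af^2,|f|\}}.$$
On the other hand $D=\av{f(\sigma-1)}$. We split this average according to whether $|f|>1/a$, and use the Cauchy--Schwarz inequality and \eqref{eq:var} on the part where $|f|\le1/a$. This gives
$$D\le C\|\sigma-1\|_\infty J+C\sqrt{JD/a},$$
and hence $D\le o(1)J$. Thus for each $\lambda>0$ we have $Q-1\ge\lambda D$ at all sufficiently late times.

By \eqref{eq:dI} and Lemma \ref{lem:AF}, $\log I$ is eventually non-increasing and decays faster than every exponential in $\tau$. As $R_0\le CR\le C\rho$, this means that $I-1=O(\rho^\infty)$. Since $|\bar\nabla u|\le1$, we have $\|u\|_\infty^{n+2}\le C\|u\|_{L^2}^2=O(\rho^\infty)$ by \ref{G5}. Finally, $\Omega_t$ lies between the balls of radii $R_0(1\pm\|u\|_\infty)$ about $c(t)$, so $\rho$ lies between these radii. This proves \eqref{eq:haus}.
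\end{proof}

\section{Convergence of curvature and smoothness}\label{sec:smooth}

It remains to pass from \eqref{eq:haus} to estimates on the curvatures. A relative change of order $1/a$ in $F$ changes the speed by a definite factor, so the rapid decay in Theorem \ref{thm:iso} is essential here. We must also rule out a drift of the centre.

\begin{proposition}\label{prop:S}
Uniformly on $M_t$ we have $S/v=1+O(\rho^\infty)$ and $\rho F=1+O(\rho^\infty)$.
\end{proposition}

\begin{proof}
Fix $q\geq1$. For $t$ close to $T$ let $\eta=\rho(t)^{q+m+1}$, and define $t_\pm$ by $\rho(t_\pm)=\rho(t)\mp\eta$. Since $a=O(\rho^{-m})$, \eqref{eq:growth} shows that $v$ varies by a factor $1+O(\rho^q)$ on $[t_-,t_+]$. Hence $|t_\pm-t|=(1+O(\rho^q))\eta/v$ and $t_\pm/t=1+O(\rho^q)$. By \eqref{eq:haus} there are vectors $\zeta_\pm$ such that
$$\frac{s(z,t)-s(z,t_\pm)}{\pm\eta}=1+\langle\zeta_\pm,z\rangle+O(\rho^q).$$
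The left side is positive for all $z$, so $|\zeta_\pm|\le2$. Now \eqref{eq:harnack} gives
$$1+\langle\zeta_-,z\rangle-C\rho^q\le\frac{S(z,t)}v\le1+\langle\zeta_+,z\rangle+C\rho^q$$
for all $z$. In particular $|\zeta_+-\zeta_-|\le2C\rho^q$. With $\zeta=\zeta_+$ and $\ep=3C\rho^q$ we conclude that
\begin{equation}\label{eq:linear}
\left|\frac Sv-1-\langle\zeta,\nu\rangle\right|\le\ep\qquad\text{on }M_t.
\end{equation}

The functions $a(\rho F-1)$ and $S/v-1$ have the same sign everywhere. By \eqref{eq:growth} they are comparable, with constants independent of $t$, wherever $\frac12\le S/v\le4$. By \ref{G3},
$$\int_{M_t}a(\rho F-1)\langle\zeta,\nu\rangle=0.$$
Suppose that $|\zeta|\ge4\ep$. By \eqref{eq:linear}, the integrand is non-negative where $|\langle\zeta,\nu\rangle|\ge\ep$, and is at least $-C\ep^2$ elsewhere. It is at least $|\zeta|^2/C$ where $\langle\zeta,\nu\rangle\ge|\zeta|/2$. This last set has area at least $\rho^n/C$, because the Gauss curvature is at most $(2/\rho)^n$. Since $|M_t|\le C\rho^n$, we get $|\zeta|\le C\ep$. So in every case $S/v=1+O(\rho^q)$, and the estimate for $F$ follows.
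\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition \ref{prop:point}. By Proposition \ref{prop:S},
$$s(z,t)=\int_t^TS(z,t')\,dt'=\rho(t)+O(\rho^\infty).$$
Fix $q\geq1$. By \eqref{eq:growth} and Proposition \ref{prop:S} we have $\alpha(F)=a(1+O(\rho^q))$. Once $a\geq2q+1$, \eqref{eq:Z} and \eqref{eq:ode} therefore give
$$Z'\le(1+C\rho^q)(a-1)v^2\le\big(\rho v+2C\rho^{q+1}v\big)'.$$
Since $\rho^{q+1}v\to\infty$, integration yields $Z\le(1+O(\rho^q))\rho v$. Thus $\rho\kappa_1\ge\rho S/Z\geq1-O(\rho^q)$. The mean of the numbers $\rho\kappa_i$ is $\rho F=1+O(\rho^q)$, so each of them is $1+O(\rho^q)$. As $\rr=\bar\nabla^2s+s\bar g$, this proves the estimate in $C^2$.

Now assume \ref{c4}. Fix $t_0$ close to $T$, and let $\rho_0,v_0,a_0$ be the values of $\rho,v,a$ at $t_0$. For $-1\le\tau\le0$ define
$$w(z,\tau)=a_0\left(\frac1{\rho_0}\,s\Big(z,t_0+\frac{\rho_0\tau}{a_0v_0}\Big)-1\right).$$
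On this time interval $0\le a_0(\rho/\rho_0-1)\le1$. So by the estimate just proved, $w(\cdot,\tau)$ is bounded in $C^2(\Sn)$ independently of $t_0$. It satisfies
$$\partial_\tau w=-\Theta(\bar\nabla^2w+w\bar g),\qquad
\Theta(U)=\frac1{v_0}\,\Phi\left(\frac{\operatorname{tr}(\bar g+U/a_0)^{-1}}{n\rho_0}\right).$$
On a bounded convex set of symmetric tensors $U$, the function $\Theta$ is convex, and the argument of $\Phi$ is $(1+O(1/a_0))/\rho_0$. By \eqref{eq:growth} the equation is uniformly parabolic, and by \ref{c4} all derivatives of $\Theta$ are bounded, independently of $t_0$. The estimates of Krylov and Schauder \cite{Li} then bound $w(\cdot,0)$ in every $C^k$. Hence $s/\rho-1$ is bounded in every $C^k$ as $t\to T$. Interpolation with the $C^0$ estimate shows that it is $O(\rho^\infty)$ in every $C^k$.
\end{proof}

We used that the degree tends to infinity in each of the last three sections. We expect that the conclusion, apart from the rate, does not depend on this. The following statement contains the question of removing the pinching assumption from Schulze's theorem, and our argument does not prove it.

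\begin{conjecture}
Suppose that $\Phi$ satisfies \ref{c1}, and that $\alpha$ is non-decreasing with finite limit greater than one. Then every smooth, compact, uniformly convex hypersurface contracts to a round point under \eqref{eq:flow}.
\end{conjecture}

\end{document}
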